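\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb, stmaryrd, fullpage}

\newtheorem{theorem}{Theorem}[subsection]
\numberwithin{equation}{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\gotha}{\mathfrak{a}}
\newcommand{\gothm}{\mathfrak{m}}
\newcommand{\gotho}{\mathfrak{o}}
\newcommand{\gothp}{\mathfrak{p}}
\newcommand{\gothq}{\mathfrak{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\del}{\partial}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dlog}{dlog}
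\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A short proof of the existence of good formal structures
for flat meromorphic connections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kedlaya and Mochizuki that a flat
meromorphic connection acquires good formal structures after blowing up. It
works in Kedlaya's generality: for nondegenerate differential schemes, for their
formal completions, and locally for complex analytic spaces. We show that at any
valuation there is a basis in which the connection matrix is a diagonal matrix of
exact forms plus a logarithmic matrix. This condition tolerates small errors, so
it can be established over a complete field, where the proof is elementary. It
also involves only finitely many functions, so resolution of singularities
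converts it into a good decomposition.
\end{abstract}

\section*{Introduction}

After ramification, a connection over $\CC((z))$ has a basis in which its matrix
is a diagonal matrix of exact forms plus a matrix with a logarithmic pole. This is
one way to state the Hukuhara-Levelt-Turrittin theorem; the usual decomposition
into exponential twists of regular connections follows from it by a simple
iteration. In several variables, such a decomposition may fail to exist at certain
points of the polar divisor, the \emph{turning points}.

Sabbah \cite{sabbah} conjectured that on a surface, turning points can be removed
by blowing up. Mochizuki proved this for algebraic connections, on surfaces by
means of $p$-curvatures \cite{mochizuki1} and in higher dimension by means of wild
harmonic bundles \cite{mochizuki2}. Kedlaya found a numerical criterion for the
absence of turning points, and used it to settle the conjecture on surfaces
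\cite{kedlaya1} and then on a large class of excellent schemes \cite{kedlaya2}. His
proof rests on the variation of spectral norms of differential operators over
nonarchimedean discs and polyannuli. The functorial refinements in \cite{kedlaya3}
take this theorem as an input.

Here we give a new proof of the main results of \cite{kedlaya2}, namely
Theorems~8.1.3, 8.2.1 and~8.2.2 there. We use no result from the papers just
cited, and we need neither irregularity functions, convexity, Berkovich spaces,
nor reduction modulo $p$. Our only deep input is resolution of singularities. We
also quote Abhyankar's lemma, the cyclic vector theorem, and standard facts from
commutative algebra and valuation theory.

After some preliminaries (\S\ref{sec:prelim}), the proof has three parts, which
we now describe.

\subsection{Complete fields}

In \S\ref{sec:complete}, we consider fields obtained from a field of generalized
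power series by finitely many immediate extensions. Over such a field, we twist an
indecomposable connection to make its trace small. If the companion matrix of a
cyclic vector were then large, its leading term would have two distinct
eigenvalues, and Hensel's lemma would split the connection. So the matrix is
small. As a result, the connection descends through each immediate extension and
becomes logarithmic at the bottom (Theorem~\ref{T:tower}).

\subsection{Valuation-local analysis}

In \S\ref{sec:local}, we show that at any valuation $v$, a flat connection has a
basis in which its matrix takes the form
\[
\diag(d\phi_1,\dots,d\phi_m) + \sum_k a_k \frac{df_k}{f_k},
\]
where the sum is finite and the matrices $a_k$ have entries in the valuation ring
(Theorem~\ref{T:normal}).

The choice of this statement accounts for the brevity of the proof. In
\cite{kedlaya2}, the assertion proved at $v$ concerns the completed local ring of
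a blowup. Information obtained at $v$ must therefore be propagated to nearby
valuations, by convexity arguments and an induction on the transcendence defect.
By contrast, the formula above survives a small perturbation of all of its
ingredients, because a small error can be absorbed into the sum. We may thus prove
it over the completion of the field and then approximate. No valuations near $v$
need to be considered.

\subsection{Global results}

In \S\ref{sec:global}, we spread the formula out to an open subset of a blowup.
Once the polar divisor has normal crossings, the $f_k$ are monomials times units,
so the sum is logarithmic in the usual sense. The same Hensel lemma then yields a
good decomposition, and compactness gives the main theorem
(Theorem~\ref{T:global}). Our blowups are centered in the polar locus, as in
\cite{mochizuki2, kedlaya3}. They therefore descend from formal completions, which
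gives the formal and analytic cases.

\subsection{Further remarks}

The closest earlier work is \cite{kedlaya2}. From it we take the setting, the use
of compactness of a space of valuations, the induction on the height, and the idea
of treating immediate extensions one variable at a time. Our treatment of an
immediate extension is a version over fields of the analysis of points of type~4
in \cite[\S 6]{kedlaya2} and \cite[\S 4.4]{kedlaya-curves}, combined with Dwork's
transfer principle.

Twisting by the trace and splitting by eigenvalues are the steps of the classical
proofs in one variable; see \cite{levelt}, and \cite{robba, kedlaya1} for
nonarchimedean versions. Splitting a lattice by its polar part also occurs in
\cite{mochizuki2}. The saturation of lattices in Theorem~\ref{T:tower} goes back to
G\'erard and Levelt \cite{gerard-levelt}. The seminorm in Lemma~\ref{L:completion}
is a variant of Temkin's K\"ahler seminorm \cite{temkin-metric}. The description of
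local rings in Lemma~\ref{L:charts} is known from \cite{fujiwara, temkin-rz}. What
we believe to be new is the formulation of Theorem~\ref{T:normal}, its proof by
approximation, and the direct passage from it to good formal structures.

\section{Nondegenerate differential schemes}
\label{sec:prelim}

We first fix the setting and recall the definition of a good formal structure.

\subsection{Forms and coordinates}

\begin{defn} \label{D:nondegenerate}
A \emph{nondegenerate differential scheme} is a regular separated noetherian
$\QQ$-scheme $X$ of finite dimension, with a coherent sheaf $\calD_X$ of
derivations of $\calO_X$ closed under the bracket, subject to the following
condition. At each point $x$, there are a regular system of parameters
$x_1,\dots,x_n$ and $\del_1,\dots,\del_n \in \calD_{X,x}$ with
$\del_i(x_j) = \delta_{ij}$. A \emph{$\nabla$-module} is a coherent sheaf with a flat
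action of $\calD_X$. We write $\Omega_X$ for the dual of $\calD_X$.
\end{defn}

This is \cite[Definition~3.2.2]{kedlaya2}, except that we do not require the
$\del_i$ to commute. We identify sections of $\calD_X$ with the derivations they
induce; this is implicit in \cite[Remark~3.2.3]{kedlaya2}, since the structure
defined there on a blowup would otherwise not be coherent. From now on, $X$ is a
nondegenerate differential scheme.

\begin{lemma} \label{L:free}
Every $\nabla$-module is locally free. The sheaf $\Omega_X$ is locally free and
generated by exact forms.
\end{lemma}
\begin{proof}
Suppose that each $\del_i$ lifts to an additive operator satisfying the Leibniz
rule on a finite $\calO_{X,x}$-module. Given a nontrivial relation among minimal
generators, applying a suitable $\del_i$ lowers the least order of vanishing of its
coefficients. As no coefficient can be a unit, there is no such relation, and the
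module is free. This applies to $\nabla$-modules, to $\calD_X$ (using the bracket),
and to the quotient of $\Omega_X$ by the span of the exact forms (using the Lie
derivative). This quotient vanishes at the generic points, hence everywhere.
\end{proof}

\begin{defn}
Locally on $X$, choose a basis $dt_1,\dots,dt_N$ of $\Omega_X$. The dual
derivations $\del/\del t_i$ commute, since their brackets lie in $\calD_X$ and kill
the $t_j$. For a ring $B$ with a morphism $\Spec B \to X$, let $\Omega_B$ be the
quotient of $\Omega_{B/\QQ}$ by the kernel of $\Omega_{X/\QQ} \to \Omega_X$, that is,
by the relations
\[
df = \sum_i \frac{\del f}{\del t_i}\, dt_i \qquad (f \in \calO_X).
\]
The exterior derivative respects these relations. Hence it makes sense to speak of
flat connections $M \to M \otimes \Omega_B$, and these can be pulled back along
homomorphisms over $X$. A derivation of $B$ is \emph{admissible} if it factors
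through $\Omega_B$. Commuting admissible derivations act on a flat connection by
commuting operators.

If a connection has matrix $A$ in some basis, then a change of basis $G$ replaces
$A$ by $G^{-1}AG + G^{-1}dG$. We write $E(\phi)$ for the connection of rank $1$ with
matrix $d\phi$, and put $\dlog f = df/f$.
\end{defn}

\begin{lemma} \label{L:coordinates}
The scheme $X$ is excellent. If $S$ is a regular local ring essentially of finite
type over $X$, with regular system of parameters $y_1,\dots,y_n$, then $\Omega_S$
has a basis of the form $dy_1,\dots,dy_n, dt_1,\dots,dt_e$, and the dual derivations
commute. In particular, any regular modification of $X$ is nondegenerate.
\end{lemma}
\begin{proof}
Let $P = R[w_1,\dots,w_N]$ with $\Spec R$ open in $X$, and let $\gothq$ be a prime of
$P$ over a prime $\gothp$ of $R$. We get a regular system of parameters of
$P_\gothq$ from one of $R_\gothp$ by adding lifts of parameters of the fibre. In
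\[
\Omega_P \otimes \kappa(\gothq) = (\Omega_R \otimes \kappa(\gothq)) \oplus
\bigoplus_i \kappa(\gothq)\, dw_i,
\]
the differentials of the former are independent elements of the first summand, by
nondegeneracy. Those of the latter have independent projections to the second
summand, because the characteristic is $0$. So the differentials of any regular
system of parameters of $P_\gothq$ are independent in
$\Omega_P \otimes \kappa(\gothq)$. This implies Matsumura's weak Jacobian condition,
and a regular ring is excellent if all of its polynomial rings satisfy that
condition \cite[Theorem~101]{matsumura}.

Now $S$ is the quotient of some $P_\gothq$ by part of a regular system of
parameters, whose other members may be taken to lift the $y_i$. Hence $\Omega_S$ is
free, and the $dy_i$ can be completed to a basis by exact forms. The dual
derivations commute because $d^2 = 0$.
\end{proof}

\begin{remark} \label{R:taylor}
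Let $R$ be a regular local $\QQ$-algebra with commuting derivations $\del_i$ dual to
a regular system of parameters $x_i$. Taylor's formula identifies the completion
of $R$ with $k\llbracket x_1,\dots,x_n \rrbracket$, where $k$ is the joint kernel of
the $\del_i$. If $R$ is a local ring of $X$, with coordinates $x_i, t_j$ as in
Lemma~\ref{L:coordinates}, then $t_j \in k$, and $\del/\del t_j$ preserves $k$ and acts
coefficientwise. Consequently, a continuous derivation $\delta$ from the completion
to a complete field is admissible on $R$ if and only if
\begin{equation} \label{eq:admissible}
\delta|_k = \sum_j \delta(t_j) \frac{\del}{\del t_j}.
\end{equation}
\end{remark}

\subsection{Good formal structures}

\begin{defn} \label{D:cover}
Let $Y$ be a modification of $X$, and $W$ a closed subscheme of $Y$. We call $(Y,W)$
a \emph{regular pair} if $Y$ is regular and $W$ is a Cartier divisor whose support
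has strict normal crossings. For $y \in W$, choose coordinates $y_i, t_j$ at $y$ such
that this support is cut out by $y_1 \cdots y_l$. Let $\widehat{S}$ be the completion
of $\calO_{Y,y}$ along $(y_1,\dots,y_l)$.

A \emph{formal cover} at $y$ is a connected finite \'etale extension $T$ of
$\widehat{S}[u_1,\dots,u_l]$, where $u_i = y_i^{1/h}$ for some $h \geq 1$. Put
$T^\circ = T[(u_1\cdots u_l)^{-1}]$ and $J = (u_1,\dots,u_l)T$. The commuting
derivations
\begin{equation} \label{eq:log}
y_i \frac{\del}{\del y_i} \quad (i \leq l), \qquad
\frac{\del}{\del y_i} \quad (i > l), \qquad \frac{\del}{\del t_j}
\end{equation}
extend to $T$. Their $T$-linear combinations are the \emph{logarithmic
derivations}.
\end{defn}

The ring $T$ is regular, connected and $J$-adically complete. So $T/J$ and the
$T/u_iT$ are regular and connected, hence domains. It follows that the $J$-adic
order is a valuation, that the $u_i$ are prime elements, and that every unit of
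$T^\circ$ is a unit of $T$ times a monomial in the $u_i^{\pm 1}$.

\begin{defn} \label{D:good}
A connection over $T^\circ$ is \emph{regular} if it has a basis on which the
logarithmic derivations act by matrices over $T$. A decomposition
$\bigoplus_\alpha E(\phi_\alpha) \otimes \calR_\alpha$, with $\phi_\alpha \in T^\circ$
and $\calR_\alpha$ regular, is \emph{good} if each $\phi_\alpha$ and each
$\phi_\alpha - \phi_\beta$ either lies in $T$ or is a unit of $T$ times a monomial in
the $u_i^{-1}$. A connection with poles along $W$ has a \emph{good formal structure}
at $y$ if it has a good decomposition over $T^\circ$ for some formal cover $T$.
\end{defn}

This is the notion of \cite[\S 3.4]{kedlaya2}. By base change, it also gives a
ramified good decomposition over the complete local ring at $y$. At points outside
$W$ there is nothing to check.

We will use the following two results.

\begin{theorem}[Hironaka, Temkin] \label{T:desing}
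Let $Y_1$ be an integral noetherian excellent $\QQ$-scheme which is regular outside
a proper closed subscheme $W_1$. Then there is a blowup $f: Y \to Y_1$ with center in
$W_1$ such that $(Y, f^{-1}(W_1))$ is a regular pair.
\end{theorem}
\begin{proof}
See \cite[Theorem~1.1]{temkin-excellent}. Normal crossings can be made strict by
blowing up further \cite[\S 2.4]{dejong}.
\end{proof}

\begin{theorem}[Abhyankar's lemma] \label{T:abhyankar}
In Definition~\ref{D:cover}, any finite \'etale algebra over
$\widehat{S}[(y_1\cdots y_l)^{-1}]$ splits over $T^\circ$ for some formal cover $T$.
\end{theorem}
\begin{proof}
See \cite[Expos\'e~XIII, Proposition~5.2]{sga1}.
\end{proof}

\section{Differential modules over complete fields}
\label{sec:complete}

In this section, every field has a nonarchimedean absolute value and a finite set
$\calD$ of commuting derivations. A \emph{module} is a finite-dimensional vector
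space on which $\calD$ acts by commuting operators satisfying the Leibniz rule.
Matrices carry the maximum norm.

\subsection{A splitting lemma}

\begin{lemma} \label{L:split}
Let $V$ be a module over $F$, and let $\gotho$ be a complete subring of the closed
unit ball of $F$. Let $D = \mu\del$ with $\mu \in F^\times$ and $\del \in \calD$.
Suppose that the matrix of $D$ in some basis is $U + B$, where $U$ is block diagonal
with blocks $U_\alpha$, and $B$ has entries in $\gotho$. Suppose that for some $c > 1$
and all $\alpha \neq \beta$, the map
\[
L(H) = D(H) + U_\alpha H - H U_\beta
\]
has the following properties.
\begin{enumerate}
\item[(a)] We have $|L(H)| \geq c|H|$ for all matrices $H$ over $F$.
\item[(b)] Every matrix over $\gotho$ is the image of a matrix over $\gotho$.
\end{enumerate}
Then there is a matrix $H$ over $\gotho$, with $|H| < 1$ and zero diagonal blocks,
such that the change of basis $1+H$ makes the matrix of every member of $\calD$ block
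diagonal.
\end{lemma}
\begin{proof}
Let the subscripts $\mathrm{d}$ and $\mathrm{o}$ denote the block diagonal and
off-diagonal parts of a matrix, and apply $L$ block by block. For $H$ off-diagonal
and $B'$ block diagonal, the equation
\[
(U+B)(1+H) + D(H) = (1+H)(U+B')
\]
is equivalent to $B' = (B+BH)_{\mathrm{d}}$ together with
\[
H = L^{-1}\bigl( H(B+BH)_{\mathrm{d}} - (B+BH)_{\mathrm{o}} \bigr).
\]
The right side is a $c^{-1}$-Lipschitz map from the off-diagonal matrices over
$\gotho$ to themselves. It has a fixed point $H$, and $|H| \leq c^{-1}$.

In the new basis, $D$ has the block diagonal matrix $U + B'$. An off-diagonal block
$Q$ of the matrix of a member of $\calD$ defines a linear map between two summands
which commutes with $D$. Thus $L(Q) = QB'_\beta - B'_\alpha Q$, so $c|Q| \leq |Q|$ and
$Q = 0$.
\end{proof}

\subsection{Towers of immediate extensions}

\begin{defn} \label{D:tower}
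Let $\kappa$ be an algebraically closed field of characteristic $0$, with finitely
many commuting nonzero derivations $\delta_j$. Assign multiplicatively independent
absolute values to variables $y_1,\dots,y_p$, where $p \geq 1$. Let $C_0$ be the
completion of $\kappa[y^q : q \in \QQ^p]$ for the norm
$|\sum c_q y^q| = \max\{|y^q| : c_q \neq 0\}$. It is a field with residue field
$\kappa$ and dense divisible value group. Equip it with the derivations $\delta_j$,
acting coefficientwise, and $\theta_i = y_i\, \del/\del y_i$. These have operator norm
at most $1$.

A \emph{tower} is a chain $C_0 \subset C_1 \subset \cdots \subset C_b$ of complete
fields with the same value group and residue field, in which $C_j$ is the closure
of $C_{j-1}(z_j)$ for some $z_j \notin C_{j-1}$. Each $C_j$ is algebraically closed,
because a complete field of residue characteristic $0$ has no nontrivial immediate
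algebraic extension (Ostrowski's theorem).
\end{defn}

\begin{lemma} \label{L:immediate}
Let $C' \subset C$ be a step of a tower, with generator $z$. Put
$r = \inf_{a \in C'} |z-a| > 0$.
\begin{enumerate}
\item[(a)] The ring $C'[z]$ is dense in $C$.
\item[(b)] Each bounded derivation of $C'$ extends uniquely to a bounded derivation
of $C$ killing $z$.
\item[(c)] The derivation $\del = \del/\del z$ extends to $C$, and
$|\del f| < |f|/r$ for all $f \neq 0$.
\item[(d)] For any $r' > r$, each $f \in C$ has a primitive of absolute value at most
$r'|f|$. The kernel of $\del$ is $C'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since the extension is immediate, the infimum $r$ is not attained. Given $a \in C'$,
choose $a' \in C'$ with $|z-a'| < |z-a|$. Then $1/(z-a)$ is a convergent power series
in $(z-a')/(a-a')$. This proves (a).

Let $f = c\prod_i (z-a_i)^{\pm 1}$ be a nonzero element of $C'(z)$. For $\delta$ as in
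(b), we have
\[
\frac{\delta f}{f} = \frac{\delta c}{c} - \sum_i \frac{\pm\delta a_i}{z-a_i},
\qquad \frac{\del f}{f} = \sum_i \frac{\pm 1}{z-a_i}.
\]
Since $|a_i|/|z-a_i| \leq \max\{1, |z|/r\}$, the first formula gives (b). The second
shows that $\del$ extends to $C$ with norm at most $1/r$. Any nonzero $f \in C$ equals
$c(1+g)$ with $c \in C'$ and $|g| < 1$, which gives (c).

Now let $f = c\prod_i (z-a_i)$ be a nonzero polynomial. Choose $a \in C'$ with $|z-a|$
less than $r'$ and less than every $|z-a_i|$. Then
\[
f = f(a) \prod_i \Bigl(1 + \frac{z-a}{a-a_i}\Bigr),
\]
so each term in the expansion of $f$ in powers of $z-a$ has absolute value at most
$|f(a)| = |f|$. Termwise integration gives a polynomial primitive with the required
bound. By (a), a general $f$ is a convergent sum of polynomials of absolute value
at most $|f|$, so it too has such a primitive. Finally, suppose that $\del f = 0$, and
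choose polynomials $f_k \to f$. Then $f_k$ is within $r'|\del f_k|$ of $C'$, and this
distance tends to $0$. Hence $f \in C'$.
\end{proof}

We equip $C_j$ with $\del/\del z_j$ and with the extensions of the derivations of
$C_{j-1}$ given by (b). These commute, by continuity.

\subsection{The structure of modules over a tower}

\begin{defn} \label{D:companion}
Let $V$ be a module over $C_j$, and fix $\del \in \calD$. For nonzero $\bv \in V$, let
$\del^s \bv = \sum_{i<s} a_i \del^i \bv$ be the relation of least order, and put
\[
\rho(\bv) = \max_i |a_i|^{1/(s-i)}.
\]
For $\lambda \in C_0^\times$ with $|\lambda| \geq \rho(\bv)$, the matrix of
$\lambda^{-1}\del$ on the vectors $\be_i = \lambda^{-i}\del^i\bv$ ($0 \leq i < s$) is
\begin{equation} \label{eq:companion}
N - \lambda^{-2}\del(\lambda) \diag(0,1,\dots,s-1),
\end{equation}
where $N$ is a companion matrix with last column $(a_i\lambda^{i-s})_i$. We have
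$|N| \leq 1$, and if $|\lambda| = \rho(\bv)$ then the reduction of $N$ is not nilpotent.
We call $\bv$ \emph{cyclic} if $s = \dim V$. A cyclic vector exists for any nonzero
derivation of a field of characteristic $0$ \cite[Theorem~5.4.2]{kedlaya-book}.
\end{defn}

\begin{lemma} \label{L:small}
Let $V$ be an indecomposable module over $C_j$. Let $\bv$ be a cyclic vector for
$\del \in \calD$, and let $\tau$ be the trace of the matrix of $\del$ in some basis.
\begin{enumerate}
\item[(a)] If $j = 0$ and $|\tau| \leq 1$, then $\rho(\bv) \leq 1$.
\item[(b)] If $j > 0$, $\del = \del/\del z_j$, and $\tau = 0$, then $\rho(\bv) < 1/r$,
for $r$ as in Lemma~\ref{L:immediate}.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose the contrary. Choose $\lambda \in C_0$ with $|\lambda| = \rho(\bv)$, and put
$D = \lambda^{-1}\del$. In both cases $|\lambda^{-1}\tau| < 1$, and $|Df| < |f|$ for all
$f \neq 0$. A change of basis $G$ alters the trace of the matrix of $D$ by
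$D(\det G)/\det G$. So the matrix \eqref{eq:companion} reduces to a matrix over
$\kappa$ which has trace $0$ and is not nilpotent, and which therefore has two
distinct eigenvalues. After a change of basis over $\kappa$, the matrix of $D$ is
\[
\diag(U_1,U_2) + B, \qquad |B| < 1,
\]
where $U_1, U_2$ are matrices over $\kappa$ with no common eigenvalue.

For $\alpha \neq \beta$, the map $P(H) = U_\alpha H - HU_\beta$ is invertible over
$\kappa$, so it is a bijective isometry on matrices over $C_j$. Hence $D+P$ is an
isometry. We claim that it is also surjective. In case (a), this holds because $D$
has operator norm less than $1$. In case (b), $D$ commutes with $P$ and is locally
nilpotent on matrices over $C_{j-1}[z_j]$. So the image of $D+P$ contains these
matrices; being closed and dense, it is everything.

Choose $\pi \in C_0^\times$ with $|B| \leq |\pi| < 1$. Lemma~\ref{L:split} applies to
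$\pi^{-1}D$, with $\gotho$ the valuation ring and $c = |\pi|^{-1}$. It decomposes $V$,
a contradiction.
\end{proof}

\begin{theorem} \label{T:tower}
Every module over $C_b$ is a direct sum of modules
$E(\phi) \otimes (V_0 \otimes_{C_0} C_b)$, where $\phi \in C_b$, and $V_0$ is a module
over $C_0$ with a basis on which all the $\delta_j$ and $\theta_i$ act by matrices of
norm at most $1$.
\end{theorem}
\begin{proof}
We induct on $b$. It is enough to treat an indecomposable module $V$, of dimension
$m$ say, and we are free to twist it by any $E(\phi)$.

Suppose first that $b > 0$, and put $\del = \del/\del z_b$. By
Lemma~\ref{L:immediate}(d), we can twist so that the matrix of $\del$ has trace $0$.
By Lemma~\ref{L:small}(b), there are a cyclic vector $\bv$ and
$\lambda \in C_0^\times$ with $\rho(\bv) \leq |\lambda| < 1/r$. By \eqref{eq:companion},
$\del$ acts on some basis by a matrix $A$ with $|A| < 1/r$. Choose $r' > r$ with
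$r'|A| < 1$. Put $G_0 = 1$, and choose $G_{k+1}$ recursively so that
\[
\del G_{k+1} = -AG_k, \qquad |G_{k+1}| \leq r'|A||G_k|.
\]
Then $G = \sum_k G_k$ is invertible and $\del G + AG = 0$. In the resulting basis,
$\del$ has matrix $0$. The other operators commute with $\del$, so their matrices are
killed by $\del$ and hence have entries in $C_{b-1}$. Thus $V$ descends to $C_{b-1}$,
and the induction hypothesis applies.

Suppose next that $b = 0$. Fix a basis, and let $\tau_\del = \sum_q \tau_{\del,q}y^q$
be the trace of the matrix of $\del \in \calD$. As the operators commute, we have
$\theta_i\tau_\del = \del\tau_{\theta_i}$, that is,
\[
q_i \tau_{\del,q} y^q = \del(\tau_{\theta_i,q} y^q).
\]
For each $q$ with $|y^q| > 1$, choose $i$ with $q_i \neq 0$ and put
$\phi_q = \tau_{\theta_i,q}/q_i$. The sum $\phi = \sum_q \phi_q y^q$ is finite, and
$|\tau_\del - \del\phi| \leq 1$ for all $\del \in \calD$. After twisting by
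$E(-\phi/m)$, we may therefore apply Lemma~\ref{L:small}(a) to each $\del \in \calD$.

It follows that $\del$ preserves a lattice, namely the span over the valuation ring
of $\bv, \del\bv, \dots, \del^{m-1}\bv$ for a cyclic vector $\bv$. We claim that
$\rho(\bv') \leq 1$ for every nonzero $\bv' \in V$. Otherwise, take $\lambda$ with
$|\lambda| = \rho(\bv') > 1$. The powers of $\lambda^{-1}\del$ tend to $0$ on $V$, because
$\del$ preserves a lattice. But by \eqref{eq:companion} for $\bv'$, the operator
$\lambda^{-1}\del$ induces a linear map which is not nilpotent on the reduction of the
span of the $\be_i$. This contradiction proves the claim.

By the claim, for any finitely generated lattice $L$, the lattice generated by all
the $\del^k L$ is again finitely generated. It is stable under $\del$, and under every
member of $\calD$ which preserves $L$. Performing this operation for each
$\del \in \calD$ in turn, we get a finitely generated lattice stable under all of
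$\calD$. Such a lattice over a valuation ring is free.
\end{proof}

\section{Valuation-local analysis}
\label{sec:local}

We now prove the local form of the main theorem.

\setcounter{theorem}{0}
\begin{hypothesis} \label{H:valuation}
Throughout \S\ref{sec:local}, let $F$ be an algebraically closed field with a Krull
valuation $v$ and a morphism $\Spec \gotho_v \to X$. We assume that $F$ has finite
transcendence degree over the residue field of the image of $\Spec F$, which need
not be a generic point of $X$. Then $\Omega_F$ is finite-dimensional, and $v$ has
finite height by Abhyankar's inequality \cite[Appendix~2]{zariski-samuel}. Put
\[
\Lambda_v = \sum_{f \in F^\times} \gotho_v \dlog f \subseteq \Omega_F.
\]
This submodule spans $\Omega_F$ over $F$.
\end{hypothesis}

\subsection{Passage to the completion}

Suppose that $v$ is nontrivial. Let $w$ be its coarsening of height $1$, which we
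regard as an absolute value. Let $C$ be the completion of $F$ for $w$, let $\kappa$ be
the residue field of $w$, and let $\overline{v}$ be the valuation induced by $v$ on
$\kappa$.

\begin{lemma} \label{L:completion}
The pair $(\kappa,\overline{v})$ satisfies Hypothesis~\ref{H:valuation}. The field $C$
is the top of a tower with residue field $\kappa$, whose set of derivations $\calD$
has the following properties.
\begin{enumerate}
\item[(a)] The $\delta_j$ are dual to a basis of $\Omega_\kappa$ consisting of exact
forms $dt_j$.
\item[(b)] Each member of $\calD$ is admissible.
\item[(c)] There exists $\epsilon > 0$ such that $\Lambda_v$ contains every
$\omega \in \Omega_F$ with $|\omega(\del)| < \epsilon$ for all $\del \in \calD$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the local ring of $X$ at the center of $w$, with coordinates
$x_1,\dots,x_n$, $t_1,\dots,t_e$. The map $R \to \gotho_w$ extends by continuity to a
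map $k\llbracket x_1,\dots,x_n \rrbracket \to C$, with $k$ as in Remark~\ref{R:taylor}.
Let $K \subseteq C$ be generated over $k$ by the images of the $x_i$ and a
transcendence basis of $F$ over the image of $R$. Then the algebraic closure of $K$
is dense in $C$. So $\kappa$ has finite transcendence degree over $k$, which proves
the first assertion, and the value group of $C$ has finite rational rank.

Lift a transcendence basis of $\kappa/k$ to elements $t_{e+1},\dots,t_{e'}$ of $C$, and
identify $\kappa$ with the algebraic closure of $k(t_{e+1},\dots,t_{e'})$ in $C$. The
derivations $\del/\del t_j$ of $k$ extend to $\kappa$ so as to kill the new $t_j$. With
the partial derivatives in the new $t_j$ over $k$, they form a commuting family
$\delta_1,\dots,\delta_{e'}$ satisfying (a). Choose $y_1,\dots,y_p \in C^\times$ whose
absolute values form a $\QQ$-basis of the value group, together with compatible
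roots. This embeds $C_0$ into $C$. Adjoin the generators of $K$ one at a time,
completing at each step and omitting those which are already present. We obtain a
tower ending at $C$. Property (b) holds by \eqref{eq:admissible}.

Conversely, any bounded admissible derivation $\delta$ of $C$ is a $C$-linear
combination of members of $\calD$. Indeed, after subtracting such a combination, we
may assume that $\delta$ kills all the $t_j$, $y_i$ and $z_j$. It then kills $k$ by
\eqref{eq:admissible}, hence $\kappa$, and hence each field of the tower.

To prove (c), equip $\Omega_F$ with the seminorm
\[
\|\omega\| = \inf\{|c| : c \in F,\ \omega \in c\Lambda_w\}.
\]
The separated completion of $\Omega_F$ is a finite-dimensional normed space over
$C$. Since $\|df\| \leq |f|$, any linear form on this space gives a bounded admissible
derivation, and so is a combination of the forms $\omega \mapsto \omega(\del)$ for
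$\del \in \calD$. All norms on such a space are equivalent, so $\|\omega\|$ is bounded
by a constant times $\max_\del |\omega(\del)|$. Finally, if $\|\omega\| < 1$, then
$\omega \in \gothm_w\Lambda_w \subseteq \Lambda_v$.
\end{proof}

\subsection{Normal bases}

\begin{defn}
A basis of a connection over $F$ is \emph{normal} if the connection matrix is
congruent modulo $\Lambda_v$ to $\diag(d\phi_1,\dots,d\phi_m)$ for some $\phi_i \in F$.
\end{defn}

\begin{theorem} \label{T:normal}
Every flat connection $M$ over $F$ has a normal basis. Moreover, every $f \in F$ with
$df = 0$ lies in $\gotho_v$.
\end{theorem}
\begin{proof}
We induct on the height of $v$. If $v$ is trivial, then $\gotho_v = F$ and
$\Lambda_v = \Omega_F$, and both claims are clear. Otherwise, set notation as in
Lemma~\ref{L:completion}; the theorem holds for $(\kappa,\overline{v})$. Let
$\gotho \subset C$ be the ring of elements of absolute value at most $1$ whose
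reductions lie in $\gotho_{\overline{v}}$. It contains the open unit ball $\gothm_C$,
so it is open, and $\gotho \cap F = \gotho_v$.

If $df = 0$, then $f$ is killed by $\calD$. It lies in $C_0$ by
Lemma~\ref{L:immediate}(d), and then in $\kappa$ because it is killed by the
$\theta_i$. Its differential in $\Omega_\kappa$ vanishes, so $f \in \gotho$ by induction.
This proves the second claim.

For the first claim, we begin by finding a basis of $M \otimes_F C$, elements
$\phi_i \in C$, and finitely many $f_k \in C^\times$ and matrices $a_k$ over $\gotho$,
such that each $\del \in \calD$ acts on this basis by the matrix
\begin{equation} \label{eq:normal}
\diag(\del\phi_1,\dots,\del\phi_m) + \sum_k a_k \frac{\del f_k}{f_k}.
\end{equation}
By Theorem~\ref{T:tower}, it suffices to do this for $V_0 \otimes_{C_0} C$, where
$V_0$ has a basis on which the $\delta_j$ and $\theta_i$ act by matrices of norm at most
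$1$. Reducing these matrices modulo $\gothm_C$, we get a flat connection
$\overline{V}$ over $\kappa$ from the $\delta_j$, and commuting horizontal endomorphisms
of $\overline{V}$ from the $\theta_i$.

The eigenvalues of a horizontal endomorphism have differential $0$. They therefore
lie in $\gotho_{\overline{v}}$, and the eigenspaces are subconnections. So
$\overline{V}$ has a filtration by subconnections, stable under the $\theta_i$, on whose
successive quotients each $\theta_i$ acts by a scalar in $\gotho_{\overline{v}}$. By
induction, each quotient has a normal basis. Lift these bases to $\overline{V}$, and
multiply the vectors coming from the $s$-th quotient by $c^s$, for some nonzero
$c \in \gotho_{\overline{v}}$. This adds multiples of $\dlog c$ to the diagonal of the
connection matrix. It multiplies the blocks above the diagonal, both for the
connection and for the $\theta_i$, by positive powers of $c$. For suitable $c$, we thus
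get a normal basis of $\overline{V}$ on which the $\theta_i$ act by matrices over
$\gotho_{\overline{v}}$.

Make the same change of basis in $V_0$, using the inclusion $\kappa \subset C_0$. The
matrix $B_i$ of $\theta_i$ now has entries in $\gotho$. The matrix of $\delta_j$ is the
sum of an expression \eqref{eq:normal} with data in $\kappa$ and a matrix $Q_j$ over
$\gothm_C$. Each $\del/\del z_j$ has matrix $0$. So we obtain \eqref{eq:normal} for all
$\del \in \calD$ by adding the terms
\[
\sum_i B_i \frac{\del y_i}{y_i} + \sum_j t_j Q_j \frac{\del t_j}{t_j}.
\]

It remains to descend to $F$. Let $A$ be the connection matrix in some basis of $M$,
and let $G$ be the change of basis over $C$ leading to \eqref{eq:normal}. Replace $G$,
the $\phi_i$, the $f_k$ and the $a_k$ by close approximations over $F$. The $a_k$ then
have entries in $\gotho_v$. Since the members of $\calD$ are continuous, the entries of
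\[
G^{-1}AG + G^{-1}dG - \diag(d\phi_1,\dots,d\phi_m) - \sum_k a_k \dlog f_k
\]
are forms in $\Omega_F$ whose values on $\calD$ are as small as we wish. By
Lemma~\ref{L:completion}(c), they lie in $\Lambda_v$. Hence $G$ defines a normal basis
of $M$.
\end{proof}

\section{Good formal structures after blowing up}
\label{sec:global}

It remains to convert normal bases into good decompositions.

\setcounter{theorem}{0}
\begin{hypothesis} \label{H:global}
Throughout \S\ref{subsec:charts}--\ref{subsec:global}, assume that $X$ is integral. Let
$Z$ be a proper closed subscheme, and let $\calE$ be a $\nabla$-module over
$\calO_X(*Z)$, that is, a $\nabla$-module on $X \setminus Z$. For a modification $Y$ of
$X$, let $W_Y$ be the inverse image of $Z$. A \emph{model} is a blowup $Y$ of $X$ with
center in $Z$, such that $W_Y$ is a Cartier divisor. The models form a directed
system, and a blowup of a model $Y$ with center in $W_Y$ is again a model
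\cite[\S 2.1]{temkin-excellent}.
\end{hypothesis}

\subsection{Charts}
\label{subsec:charts}

The following definition records what survives of a normal basis on a model. The
element $s$ serves to single out a sheet of a cover on which the data are regular.

\begin{defn} \label{D:chart}
A \emph{chart} is an affine open subscheme $\Spec S_0$ of a model $Y_0$, on which
$W_{Y_0}$ has an equation $g$, such that the following data exist.
\begin{enumerate}
\item[(a)] A finite free \'etale $S_0[g^{-1}]$-algebra $S_1$, and a basis of
$\calE \otimes S_1$ with connection matrix
\[
\diag(d\phi_1,\dots,d\phi_m) + \sum_k a_k \dlog f_k,
\]
where $\phi_i \in S_1$, $f_k \in S_1^\times$, and the $a_k$ are matrices over $S_1$.
\item[(b)] A finite set $\Sigma \subset S_1$ containing the entries of the $a_k$, and
containing $\psi$ or $\psi^{-1}$ for each $\psi$ of the form $\phi_i$ or
$\phi_i - \phi_j$.
\item[(c)] An element $s \in S_1$ such that the characteristic polynomials of $s$ and
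of the elements of $s\Sigma$ have coefficients in $S_0$, and some nonleading
coefficient of the characteristic polynomial of $s$ is a unit of $S_0$.
\end{enumerate}
\end{defn}

\begin{prop} \label{P:chart good}
Let $f: Y \to X$ be a modification factoring through $Y_0$, such that $(Y,W_Y)$ is a
regular pair. Then $f^*\calE$ has a good formal structure at each point $y \in W_Y$
lying over the chart $\Spec S_0$.
\end{prop}
\begin{proof}
By Theorem~\ref{T:abhyankar}, there is a formal cover $T$ at $y$ such that $S_1$ splits
over $T^\circ$. Under the resulting homomorphisms $S_1 \to T^\circ$, the images of $s$ and
of $s\Sigma$ are integral over $T$, and so lie in $T$. The images of $s$ are the roots of
its characteristic polynomial, so they do not all lie in $J$. Choose a homomorphism
for which $s \notin J$. Then $s$ is divisible by none of the primes $u_i$, and hence
$\Sigma$ maps into $T$.

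We now work over $T^\circ$. Each $\phi_i$ and each $\phi_i - \phi_j$ either lies in $T$ or
has its inverse in $T$. In the latter case, it is a unit of $T$ times a monomial in
the $u_i^{-1}$. Each $f_k$ is a unit of $T$ times a monomial, so
$\delta f_k/f_k \in T$ for every logarithmic derivation $\delta$. Group the basis vectors
into blocks according to the class of $\phi_i$ modulo $T$, and choose a representative
$\phi_\alpha$ of each class among the $\phi_i$. Let $\Phi$ be the diagonal matrix with
scalar blocks $\phi_\alpha$. Then each logarithmic derivation $\delta$ has matrix
$\delta\Phi + B_\delta$, with $B_\delta$ over $T$.

We apply Lemma~\ref{L:split} to $\Frac(T)$ with the absolute value $2^{-\ord_J}$, taking
$\gotho = T$. For $\calD$ we take the derivations \eqref{eq:log} together with
\[
D = \sum_{i \leq l} y_i \frac{\del}{\del y_i},
\]
and we put $U = D\Phi$. The derivation $T \to T/J$ induced by $D$ vanishes on
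$\widehat{S}[u_1,\dots,u_l]$, and so vanishes by \'etaleness. Thus $D(T) \subseteq J$, and
$D$ has operator norm at most $1$. For $\alpha \neq \beta$, write
$\phi_\alpha - \phi_\beta = \eta u_1^{-n_1} \cdots u_l^{-n_l}$, where $\eta \in T^\times$ and
the $n_i \geq 0$ are not all zero. Then
\[
D(\phi_\alpha - \phi_\beta) =
\Bigl( D\eta - \frac{n_1 + \cdots + n_l}{h}\, \eta \Bigr) u_1^{-n_1} \cdots u_l^{-n_l}.
\]
The first factor is a unit, because $J$ lies in the Jacobson radical of $T$. So
$D(\phi_\alpha - \phi_\beta) = \xi^{-1}$ for some $\xi \in J$, and $L(H) = D(H) + \xi^{-1}H$.
Hence $|L(H)| \geq 2|H|$, and any matrix $Q$ over $T$ is the image of
$\sum_{k \geq 0} (-\xi D)^k(\xi Q)$. The lemma therefore applies.

We get a change of basis $1+H$ over $T$ after which each logarithmic derivation
$\delta$ has a block diagonal matrix $A_\delta$. Taking diagonal blocks in
\[
(1+H)A_\delta = (\delta\Phi + B_\delta)(1+H) + \delta H
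\]
gives $A_\delta = \delta\Phi + (B_\delta + B_\delta H)_{\mathrm{d}}$. So the summand indexed
by $\alpha$ is $E(\phi_\alpha)$ tensored with a regular connection, and the
decomposition is good.
\end{proof}

\subsection{The global theorem}
\label{subsec:global}

Let $\calW$ be the inverse limit of the sets $W_Y$ over all models $Y$.

\begin{lemma} \label{L:charts}
Every point of $\calW$ lies over some chart.
\end{lemma}
\begin{proof}
Let $O$ be the direct limit of the local rings of the models at the given point,
and let $g$ be a local equation of $W_Y$ on one model. Any finitely generated ideal
of $O$ containing a power of $g$ is principal. Indeed, it comes from an ideal sheaf
on some model $Y$ containing a power of the ideal of $W_Y$, and we may blow this up.

Put $\gothp = \bigcap_N g^N O$. If $a \in O \setminus \gothp$, then for large $N$ the
principal ideal $(a, g^N)$ of the local ring $O$ is not generated by $g^N$, so $a$
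divides $g^N$. It follows that $R_0 = O[g^{-1}]$ is local with maximal ideal $\gothp$,
and that $O/\gothp$ is a valuation ring of $F_0 = R_0/\gothp$. Since $R_0$ is a direct
limit of coordinate rings of open subschemes of $X \setminus Z$, it is a local ring of
$X \setminus Z$.

Extend the valuation to a valuation $v$ on an algebraic closure $F$ of $F_0$, and
apply Theorem~\ref{T:normal} to $\calE \otimes F$. The normal basis, and an expression
for its matrix as in Definition~\ref{D:chart}(a) with $a_k$ over $\gotho_v$, are defined
over a finite extension $F_1$ of $F_0$. Let $R_1$ be the finite \'etale local
$R_0$-algebra with residue field $F_1$. Let $\gothp_1$ be its maximal ideal, and let
$O_1 \subseteq R_1$ be the inverse image of $\gotho_v \cap F_1$.

Lift the basis and the $\phi_i, f_k, a_k$ to $R_1$. The expression for the matrix
remains valid up to an error with entries in
\[
\ker(\Omega_{R_1} \to \Omega_{F_1}) = \gothp_1\Omega_{R_1} + d\gothp_1.
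\]
Now $\Omega_{R_1}$ is spanned by the forms $\dlog f$ with $f \in R_1^\times$, and
$da = (1+a)\dlog(1+a)$ for $a \in \gothp_1$. So the error can be absorbed by adding
further terms $a_k \dlog f_k$ with $a_k$ over $O_1$. Each $\psi \in R_1$ either lies in
$O_1$ or has an inverse in $O_1$. We thus have data over $R_1$ as in (a) and (b) of
Definition~\ref{D:chart}, with $\Sigma \subset O_1$.

The ring $\gotho_v \cap F_1$ is a localization of the integral closure of $O/\gothp$ in
$F_1$ \cite[Chapter~VI]{bourbaki}. Hence there is $s \in R_1$ whose residue is a unit of
$\gotho_v$, such that the residues of $s$ and of $s\Sigma$ are integral over $O/\gothp$.
The characteristic polynomials of these elements over $R_0$ have coefficients in
$O$, because this is true modulo $\gothp$ and $\gothp \subset O$. Some nonleading
coefficient for $s$ is a unit of $O$, as otherwise the residue of $s$ would lie in
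$\gothm_v$. This gives (c) over $O$.

Finally, $O$ is the direct limit of the coordinate rings $S_0$ of the affine
neighborhoods of our point in the models. The data involve finitely many elements
and identities, so they are defined over one such $S_0$.
\end{proof}

\begin{theorem} \label{T:global}
Under Hypothesis~\ref{H:global}, there is a blowup $f: Y \to X$ with center in $Z$ such
that $(Y, f^{-1}(Z))$ is a regular pair and $f^*\calE$ has a good formal structure at
every point of $Y$.

More precisely, there is a coherent ideal $\gotha$ on $X$, with zero locus in $Z$, such
that $f^*\calE$ has a good formal structure everywhere for every modification
$f: Y \to X$ for which $\gotha\calO_Y$ is invertible and $(Y, f^{-1}(Z))$ is a regular
pair.
\end{theorem}
\begin{proof}
Each $W_Y$ is compact and Hausdorff for the constructible topology, and the
transition maps are continuous and surjective. So $\calW$ is compact and maps onto
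each $W_Y$. By Lemma~\ref{L:charts}, $\calW$ is covered by the inverse images of
finitely many charts. Let $Y_1$ be a model dominating the models on which these
charts lie, and write $Y_1$ as the blowup along an ideal $\gotha$ with zero locus in
$Z$. Every point of $W_{Y_1}$ lies over one of the charts. A modification on which
$\gotha$ is invertible factors through $Y_1$, so the second assertion follows from
Proposition~\ref{P:chart good}. The first follows by applying Theorem~\ref{T:desing}
to $(Y_1, W_{Y_1})$.
\end{proof}

\subsection{Formal schemes and analytic spaces}

To apply Theorem~\ref{T:global} to other rings, we need to know that nondegeneracy
can be checked at maximal ideals. This is a form of Nagata's Jacobian criterion.

\begin{lemma} \label{L:closed points}
Let $S$ be a regular local $\QQ$-algebra with commuting derivations
$\del_1,\dots,\del_n$ dual to a regular system of parameters. For any prime $\gothq$,
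some $S_\gothq$-linear combinations of the $\del_i$ are dual to a regular system of
parameters of $S_\gothq$.
\end{lemma}
\begin{proof}
Let $c$ be the height of $\gothq$, and let $c'$ be the rank modulo $\gothq$ of the matrix
$(\del_i f)_{i, f \in \gothq}$. We must show that $c' \geq c$. There are $n-c'$
combinations of the $\del_i$ which preserve $\gothq$ and whose coefficient vectors are
independent modulo $\gothq$. Write the completion of $S$ as
$k\llbracket x_1,\dots,x_n \rrbracket$, as in Remark~\ref{R:taylor}, and let $\gothq'$ be a
minimal prime over $\gothq$ in it. By flatness, $\gothq'$ has height $c$ and contracts to
$\gothq$. In characteristic $0$, a derivation preserving an ideal preserves its minimal
primes. So we obtain $n-c'$ independent continuous $k$-derivations of
$k\llbracket x_1,\dots,x_n \rrbracket/\gothq'$. This domain is finite over a power series
ring over $k$ in $n-c$ variables, and such a derivation is determined by its values on
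these variables. Hence $n-c' \leq n-c$.
\end{proof}

Let $\widehat{X|Z}$ denote the formal completion of $X$ along $Z$. On each small enough
affine open subscheme $\Spec R$ of $X$, a $\nabla$-module over
$\calO_{\widehat{X|Z}}(*Z)$ gives a $\nabla$-module on the complement of $Z$ in
$\Spec \widehat{R}$, where $\widehat{R}$ is the completion of $R$ along $Z$.

\begin{theorem} \label{T:formal}
Let $X$ be an integral nondegenerate differential scheme, $Z$ a proper closed
subscheme, and $\calE$ a $\nabla$-module over $\calO_{\widehat{X|Z}}(*Z)$. Then there is a
blowup $f: Y \to X$ with center in $Z$ such that $(Y, f^{-1}(Z))$ is a regular pair and
$f^*\calE$ has a good formal structure at every point of $f^{-1}(Z)$.
\end{theorem}
\begin{proof}
Cover $X$ by finitely many $\Spec R$ as above. The closed points of $\Spec \widehat{R}$
lie in $Z$, and their completed local rings are those of $X$. So $\widehat{R}$ is
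regular, and by Lemmas~\ref{L:coordinates} and~\ref{L:closed points} it is
nondegenerate for $\calD_X \otimes \widehat{R}$. Applying Theorem~\ref{T:global} to its
connected components, we get an ideal of $\widehat{R}$ containing a power of the ideal
of $Z$. This ideal comes from $R$, and extends to a coherent ideal on $X$ with zero
locus in $Z$. By Theorem~\ref{T:desing}, there is a model $Y$ on which all of these
ideals are invertible and for which $(Y,W_Y)$ is a regular pair.

The schemes $Y' = Y \times_X \Spec \widehat{R}$ and $Y \times_X \Spec R$ have the same
formal completion along the inverse image of $Z$, and every point of $Y'$ specializes
into that inverse image. So $Y'$ and the inverse image of $Z$ form a regular pair. By
flatness, $Y'$ is a blowup of $\Spec \widehat{R}$. Theorem~\ref{T:global} now gives good
formal structures on $Y'$. At a point over $Z$, the formal covers for $Y'$ and for $Y$
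are the same, which proves the claim.
\end{proof}

\begin{theorem} \label{T:analytic}
Let $X$ be a smooth complex analytic space, $Z$ a nowhere dense closed subspace, and
$\calE$ a $\nabla$-module over $\calO_{\widehat{X|Z}}(*Z)$. Then each point of $Z$ has an
open neighborhood $X'$ with a modification $f: Y \to X'$ such that $(Y, f^{-1}(Z))$ is a
regular pair and $f^*\calE$ has a good formal structure at every point of $f^{-1}(Z)$.
\end{theorem}
\begin{proof}
Let $K$ be a closed polydisc centered at the given point, and let $R$ be the ring of
germs of holomorphic functions along $K$. This domain is noetherian \cite{frisch}. Its
maximal ideals correspond to the points of $K$, and its completed local rings at these
ideals are those of $X$. By Lemma~\ref{L:closed points}, $R$ is nondegenerate for the
span of the coordinate derivations. If $K$ is small enough, then $Z$ is defined by an
ideal of $R$, and a finite presentation of $\calE$ near $K$ defines a $\nabla$-module on
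the complement of $Z$ in $\Spec \widehat{R}$.

Theorem~\ref{T:formal} gives a blowup of $\Spec R$. Let $Y$ be the blowup of the
interior $X'$ of $K$ along the same ideal. Each point of $Y$ maps to a closed point of
the algebraic blowup, and the map of local rings is an isomorphism on completions.
Hence $(Y, f^{-1}(Z))$ is a regular pair, and coordinates at the algebraic point are
coordinates at the analytic one. We obtain a good formal structure by pulling back
the formal cover and its good decomposition, then passing to a connected component.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bourbaki}
N. Bourbaki, \textit{Commutative Algebra, Chapters 1--7}, Springer, Berlin, 1989.

\bibitem{dejong}
A.J. de Jong, Smoothness, semi-stability and alterations,
\textit{Publ. Math. IH\'ES} \textbf{83} (1996), 51--93.

\bibitem{frisch}
J. Frisch, Points de platitude d'un morphisme d'espaces analytiques complexes,
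\textit{Invent. Math.} \textbf{4} (1967), 118--138.

\bibitem{fujiwara}
K. Fujiwara, Theory of tubular neighborhood in \'etale topology,
\textit{Duke Math. J.} \textbf{80} (1995), 15--57.

\bibitem{gerard-levelt}
R. G\'erard and A.H.M. Levelt, Invariants mesurant l'irr\'egularit\'e en un point
singulier des syst\`emes d'\'equations diff\'erentielles lin\'eaires,
\textit{Ann. Inst. Fourier} \textbf{23} (1973), 157--195.

\bibitem{sga1}
A. Grothendieck et al., \textit{Rev\^etements \'Etales et Groupe Fondamental (SGA 1)},
Documents Math\'ematiques 3, Soc. Math. France, Paris, 2003.

\bibitem{kedlaya1}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, I: Surfaces,
\textit{Duke Math. J.} \textbf{154} (2010), 343--418.

\bibitem{kedlaya2}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, II: Excellent
schemes, \textit{J. Amer. Math. Soc.} \textbf{24} (2011), 183--229;
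arXiv:1001.0544.

\bibitem{kedlaya3}
K.S. Kedlaya, Good formal structures for flat meromorphic connections, III:
Irregularity and turning loci, \textit{Publ. Res. Inst. Math. Sci.} \textbf{57} (2021);
arXiv:1308.5259.

\bibitem{kedlaya-book}
K.S. Kedlaya, \textit{$p$-adic Differential Equations}, Cambridge Studies in Advanced
Math. 125, Cambridge Univ. Press, 2010.

\bibitem{kedlaya-curves}
K.S. Kedlaya, Local and global structure of connections on nonarchimedean curves,
\textit{Compos. Math.} \textbf{151} (2015), 1096--1156; corrigendum (with A. Shiho),
\textit{ibid.} \textbf{153} (2017), 2658--2665.

\bibitem{levelt}
A.H.M. Levelt, Jordan decomposition for a class of singular differential operators,
\textit{Ark. Mat.} \textbf{13} (1975), 1--27.

\bibitem{matsumura}
H. Matsumura, \textit{Commutative Algebra}, second edition, Benjamin/Cummings,
Reading, 1980.

\bibitem{mochizuki1}
T. Mochizuki, Good formal structure for meromorphic flat connections on smooth
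projective surfaces, in \textit{Algebraic Analysis and Around}, Advanced Studies in
Pure Math. 54, Math. Soc. Japan, 2009, 223--253.

\bibitem{mochizuki2}
T. Mochizuki, Wild harmonic bundles and wild pure twistor $D$-modules,
\textit{Ast\'erisque} \textbf{340} (2011).

\bibitem{robba}
P. Robba, Lemmes de Hensel pour les op\'erateurs diff\'erentiels. Application \`a la
r\'eduction formelle des \'equations diff\'erentielles,
\textit{Enseign. Math.} \textbf{26} (1980), 279--311.

\bibitem{sabbah}
C. Sabbah, \'Equations diff\'erentielles \`a points singuliers irr\'eguliers et
ph\'enom\`ene de Stokes en dimension 2, \textit{Ast\'erisque} \textbf{263} (2000).

\bibitem{temkin-excellent}
M. Temkin, Desingularization of quasi-excellent schemes in characteristic zero,
\textit{Adv. Math.} \textbf{219} (2008), 488--522.

\bibitem{temkin-rz}
M. Temkin, Relative Riemann-Zariski spaces,
\textit{Israel J. Math.} \textbf{185} (2011), 1--42.

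\bibitem{temkin-metric}
M. Temkin, Metrization of differential pluriforms on Berkovich analytic spaces, in
\textit{Nonarchimedean and Tropical Geometry}, Simons Symposia, Springer, 2016;
arXiv:1410.3079.

\bibitem{zariski-samuel}
O. Zariski and P. Samuel, \textit{Commutative Algebra, Volume II}, Graduate Texts in
Math. 29, Springer, New York, 1976.

\end{thebibliography}

\end{document}
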